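\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Coupled composition laws and the zeroth law: general form and sharp bounds on the deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find the general smooth, nondegenerate composition law compatible with the zeroth law when each total quantity may depend on the entropies and all the constrained quantities of both subsystems, and on their species. If there is a neutral state, the law is a sum whose weights depend on the totals, and it need not be additive in any variables. This fixes the entropy rule for Tsallis systems with different indices. A violation of the zeroth law of size $\varepsilon$ allows a local departure from the general form of order $\sqrt{\varepsilon}$ for one constrained quantity, and of order $\varepsilon$ for several. Both exponents are optimal. Laws without a neutral state are also classified locally.
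\end{abstract}

In ordinary thermodynamics, the zeroth law is a consequence of additivity. If entropy and energy both add, the entropy of a pair of bodies is stationary at fixed energy exactly when $\partial S/\partial E$ has the same value in both \cite{Callen}. Equilibrium is then transitive. For nonadditive entropies \cite{Tsallis} this argument is not available, and transitivity becomes a restriction on the way bodies combine.

The usual replacement for additivity is composability,
\begin{equation}
S(A,B)=f(S_A,S_B),\qquad f(S,0)=f(0,S)=S. \label{comp}
\end{equation}
The best known example is the Tsallis rule
\begin{equation}
f(x,y)=x+y+\omega xy. \label{tsallis}
\end{equation}
The theory of group entropies also postulates that $f$ is symmetric and associative, and its thermodynamics has recently been developed with an additive energy \cite{JJT}. Our question goes in the other direction: which composition laws does the zeroth law permit?

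Let us recall the earlier answers. Abe \cite{Abe} kept the energy additive and derived a pseudoadditive rule from a factorisation of the derivatives of $f$. Its relation to an additive entropy was discussed in Ref.~\cite{Johal03}. Johal \cite{Johal04} used a wider ansatz for the derivatives and obtained
\begin{equation}
f(x,y)=x\,n(y)+y\,n(x)+\omega xy, \label{johal}
\end{equation}
with nonlinearity of $n$ proposed as the criterion for a violation of the zeroth law. The most general results known to us are those of Bir\'o and V\'an \cite{BV}, extended to several constrained quantities in Ref.~\cite{VBBU}. There every quantity $X$ may be nonadditive, but it is assumed to compose independently of the others. The conclusion is that each has additive ``formal logarithms'',
\begin{equation}
\Phi_{AB}(X_{AB})=\Phi_A(X_A)+\Phi_B(X_B). \label{bv}
\end{equation}
Contact between Tsallis systems with different $\omega$ has been a particular difficulty \cite{SH,Nauenberg}. Equation (\ref{bv}) allows such contact, but, as pointed out in Ref.~\cite{BV}, the resulting rule loses the property $f(S,0)=S$.

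In this paper {\it we drop the assumption that the quantities compose independently}. The total energy may depend on the entropies, and the total entropy on the energies. We assume no factorisation, symmetry or associativity. Separation of variables no longer applies, and solutions outside the class (\ref{bv}) appear. We derive the general form (Result 1), bound the departure from it when the zeroth law holds only approximately (Result 2), and finally dispense with the neutral state (Result 3). The method is the classical one of Cartan's structure equations \cite{Olver}, as used in the geometry of three-webs \cite{Chern,AG}.

Collect the entropy and the $r-1$ constrained quantities of a body into a vector $a=(S,E,\ldots)$, with $r\ge2$. It ranges over a convex set $M\subset\mathbb R^r$ which has interior points and contains $0$, possibly on its boundary. Bodies belong to species $i,j,k,\ldots$; there may be only one. A body of species $i$ at $a$ and a body of species $j$ at $b$ have the totals
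\begin{equation}
z=F_{ij}(a,b),\qquad F_{ij}:M\times M\to M.
\end{equation}
We assume the following.
\begin{itemize}
\item[(H1)] $F_{ij}$ is smooth up to the boundary, and its Jacobian matrices $D_1F_{ij}$ and $D_2F_{ij}$ with respect to $a$ and $b$ are invertible.
\item[(H2)] The state $0$ is neutral: $F_{ij}(a,0)=F_{ij}(0,a)=a$.
\item[(H3)] Two pairs with the same totals can be joined by an {\it exchange path}, that is, a piecewise smooth path in $M\times M$ on which $F_{ij}$ is constant.
\end{itemize}

An equation of state is a hypersurface in $M$. Its tangent hyperplane $H$, regarded as a subspace of $\mathbb R^r$, records the slopes $\partial S/\partial E,\ldots$. As in Refs.~\cite{BV,VBBU}, the composition law must serve for all equations of state, and equilibrium means the first order condition for maximum entropy. The possible variations of $z$ fill the space $D_1F_{ij}H_A+D_2F_{ij}H_B$. If these two hyperplanes differ, their sum is $\mathbb R^r$, and the total entropy can be raised with the other totals fixed. The equilibrium condition is that they coincide:
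\begin{equation}
H_B=P_{ij}(a,b)H_A,\qquad P_{ij}=(D_2F_{ij})^{-1}D_1F_{ij}. \label{equil}
\end{equation}
Infinite slopes are included as limits. For the rule (\ref{comp}) with additive energy, this is the familiar condition $f_x\,dS_A/dE_A=f_y\,dS_B/dE_B$.

The zeroth law demands that equilibrium of $(A,B)$ and of $(B,C)$ imply equilibrium of $(A,C)$. A matrix which fixes every hyperplane is a multiple of the identity $I$. Hence the zeroth law says that
\begin{equation}
P_{ik}(a,c)^{-1}P_{jk}(b,c)P_{ij}(a,b)\ \hbox{ is a multiple of } I \label{zeroth}
\end{equation}
for all species and all $a,b,c$. A matrix fixing an open set of hyperplanes is already such a multiple. It therefore makes no difference if, for each triple, transitivity is demanded only in some open range of physical slopes.

To solve (\ref{zeroth}), choose a reference species $o$ and put $A_i(a)=P_{io}(a,0)$. Taking $k=o$ and $c=0$ gives
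\begin{equation}
A_j(b)P_{ij}(a,b)A_i(a)^{-1}=\lambda_{ij}(a,b)\,I. \label{lambda}
\end{equation}
The smooth function $\lambda_{ij}$ never vanishes and equals $1$ at $(0,0)$, so it is positive. The $r$ components of $\alpha_i=A_i(a)\,da$ are independent one-forms, that is, a coframe. On a level set of $F_{ij}$ we have $db=-P_{ij}\,da$. Let unprimed symbols refer to species $i$ at $a$, and primed symbols to species $j$ at $b$. Then (\ref{lambda}) becomes
\begin{equation}
\alpha'=-\lambda\alpha\quad\hbox{on every level set.} \label{pfaff}
\end{equation}
The calculations below are made in the interior of $M\times M$ and extend to the boundary by continuity.

For any coframe there is a unique decomposition
\begin{equation}
d\alpha^l=\rho\wedge\alpha^l+\tfrac12T^l_{mn}\,\alpha^m\wedge\alpha^n,
\qquad T^l_{mn}=-T^l_{nm},\quad T^l_{ml}=0, \label{decomp}
\end{equation}
where $l,m,n$ label components and repeated ones are summed. Indeed, the one-form $\rho=\rho_m\alpha^m$ contributes the coefficients $\rho_m\delta^l_n-\rho_n\delta^l_m$, whose trace is $(r-1)\rho_m$. Since $r\ge2$, the trace determines $\rho$. Define an antisymmetric $K_{mn}$ and coefficients $J_{mnl}$ by
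\begin{equation}
d\rho=\tfrac12K_{mn}\,\alpha^m\wedge\alpha^n,\qquad
dK_{mn}+2K_{mn}\,\rho=J_{mnl}\,\alpha^l. \label{KJ}
\end{equation}

By (H1), $a$ is a local coordinate on each level set, so $\alpha$ is a coframe there too. Differentiating (\ref{pfaff}) on the level set and dividing by $\lambda$, we get
\[
(d\ln\lambda+\rho-\rho')\wedge\alpha^l
+\tfrac12(T+\lambda T')^l_{mn}\,\alpha^m\wedge\alpha^n=0.
\]
The uniqueness of the decomposition gives
\begin{equation}
T=-\lambda T',\qquad d\ln\lambda=\rho'-\rho\ \hbox{ on level sets.} \label{first}
\end{equation}
The exterior derivative of the second equation, with (\ref{pfaff}), yields $K=\lambda^2K'$. Differentiating this in turn gives $dK+2K\rho=\lambda^2(dK'+2K'\rho')$. Thus
\begin{equation}
K=\lambda^2K',\qquad J=-\lambda^3J'. \label{second}
\end{equation}
Every pair $(a,b)$ lies on a level set, so the relations for $T$, $K$ and $J$ hold for all pairs.

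Now take $j=i$ and $b=a$. We find $(1+\lambda)T=0$ and $(1+\lambda^3)J=0$, whence $T=J=0$. (This is the argument by which invariant tensors of odd degree vanish on a symmetric space.) Applying $d$ to the second equation of (\ref{KJ}) gives the identity
\begin{equation}
2K_{mn}\,d\rho=d(J_{mnl}\alpha^l)-2J_{mnl}\,\alpha^l\wedge\rho. \label{square}
\end{equation}
With $J=0$, it shows that the square of each $K_{mn}$ vanishes. So $d\rho=0$.

As $M$ is convex, $\rho_i=d\ln u_i$ for a positive function with $u_i(0)=1$. By (\ref{decomp}), $\alpha_i/u_i$ is closed. It is therefore the differential of a map $L_i:M\to\mathbb R^r$ with invertible Jacobian, $L_i(0)=0$ and $DL_i(0)=I$. Put
\begin{equation}
\Lambda=\lambda_{ij}(a,b)\,u_i(a)/u_j(b). \label{Lambda}
\end{equation}
Equations (\ref{first}) and (\ref{pfaff}) now state that, on level sets,
\begin{equation}
d\Lambda=0,\qquad d\,[\Lambda L_i(a)+L_j(b)]=0. \label{const}
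\end{equation}
The pairs $(a,b)$, $(z,0)$ and $(0,z)$ have the same totals $z$. Writing $\Lambda_{ij}(z)$ for the value of $\Lambda$ at $(z,0)$ and using (H3), we obtain
\begin{equation}
\Lambda_{ij}(z)L_i(a)+L_j(b)=\Lambda_{ij}(z)L_i(z)=L_j(z). \label{three}
\end{equation}
Set $L=L_o$ and $w_j=\Lambda_{oj}$. The last equality with $i=o$ gives $L_j=w_jL$. For general $i$ it then gives $\Lambda_{ij}=w_j/w_i$ wherever $L\ne0$, and hence everywhere, because the zeros of $L$ are isolated. Division of (\ref{three}) by $w_j(z)$ proves the necessity in the following statement.

\medskip
\noindent{\bf Result 1.} {\it Under (H1)--(H3), the zeroth law holds if and only if the totals $z=F_{ij}(a,b)$ satisfy
\begin{equation}
L(z)=\frac{w_i(a)}{w_i(z)}\,L(a)+\frac{w_j(b)}{w_j(z)}\,L(b) \label{main}
\end{equation}
for a smooth map $L:M\to\mathbb R^r$ and smooth positive functions $w_i$, where $L(0)=0$, $DL(0)=I$, $w_i(0)=1$, and each $L_i=w_iL$ has an everywhere invertible Jacobian.}
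\medskip

For sufficiency, differentiate (\ref{main}) at fixed $z$. This gives
\begin{equation}
P_{ij}(a,b)=\frac{w_j(z)}{w_i(z)}\,DL_j(b)^{-1}DL_i(a). \label{P}
\end{equation}
The scalar factor has no effect on hyperplanes. Equilibrium thus means $DL_i(a)H_A=DL_j(b)H_B$, which is transitive. The intensive variables of a body are the slopes of its equation of state in the coordinates $L_i$.

The functions in this criterion can be computed from the law. Differentiating (\ref{main}) with $j=i$ at $b=0$, we find
\begin{equation}
DL_i(a)=[D_2F_{ii}(a,0)]^{-1}, \label{explicit}
\end{equation}
which fixes the $L_i$ and the ratios $w_j/w_i$. Moreover, {\it the laws for like bodies determine those for unlike bodies}. To see this, let $G(a,b,z)=\Lambda_{ij}(z)L_i(a)+L_j(b)-L_j(z)$. Along any smooth solution $z(a,b)$ of $G=0$, differentiation in $b$ shows that $\partial G/\partial z$ is invertible. The set on which two smooth solutions agree is therefore open and closed. So only one solution has $z(0,0)=0$. In particular, the symmetry $F_{ij}(a,b)=F_{ji}(b,a)$ follows from the zeroth law.

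We note three special cases.

i) For like bodies, (\ref{main}) reads $L_i(z)=L_i(a)+L_i(b)$. The two ways of bracketing three such bodies give the same value of $L_i$ and agree at the origin, so by the same connectedness argument they agree everywhere. Associativity is thus also a consequence of the zeroth law, however the quantities are coupled. For the rule (\ref{comp}) with additive energy, we recover the known criterion $\ell(f(x,y))=\ell(x)+\ell(y)$ \cite{BV}. Nonlinearity of $n$ in (\ref{johal}) does not exclude this. The example $\omega=0$, $n(x)=\sqrt{1+\kappa^2x^2}$, given as a violation in Ref.~\cite{Johal04}, has $\ell(x)=\kappa^{-1}\operatorname{arsinh}\kappa x$ \cite{Kaniadakis} and obeys the zeroth law.

ii) Suppose that like bodies have composable entropies, with functions $f_i$, and leave everything else arbitrary. By (\ref{explicit}), the first component of $L_i$ is
\[
\ell_i(S)=\int_0^S\frac{dx}{\partial_yf_i(x,0)}.
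\]
Divide the first component of (\ref{main}) by its left side. The total entropy $S$ of any two bodies, if nonzero, must satisfy
\begin{equation}
\frac{\ell_i(S_A)}{\ell_i(S)}+\frac{\ell_j(S_B)}{\ell_j(S)}=1. \label{loewe}
\end{equation}
Equations of this shape are used as models of drug mixtures \cite{Loewe} and, under the name implicit additivity, in economics \cite{Hanoch}. Here the shape is forced by the zeroth law.

iii) Suppose in addition that the total energy of like bodies depends on their energies alone. The second component of $L_i$ is then a function $k_i(E)$, and $w_i/w_j=\ell_i(S)/\ell_j(S)=k_i(E)/k_j(E)$ for $S,E\neq0$. This ratio must be constant, and so equals $1$. All species then have the same law. Different entropy rules can therefore coexist with a neutral state and the zeroth law {\it only if the composition is coupled}.

Coupling does make this possible. Let $M$ be the quadrant $S,E\ge0$, and consider Tsallis species with arbitrary $\omega_i>0$. Take
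\[
\ell_i(S)=\omega_i^{-1}\ln(1+\omega_iS),\qquad w_i(S)=\ell_i(S)/S,\qquad L(a)=a.
\]
Equation (\ref{main}) becomes
\begin{equation}
S=\frac{\ell_i(S_A)}{w_i(S)}+\frac{\ell_j(S_B)}{w_j(S)},\qquad
E=\frac{w_i(S_A)}{w_i(S)}E_A+\frac{w_j(S_B)}{w_j(S)}E_B. \label{example}
\end{equation}
If $S_A=S_B=0$, then $S=0$. Otherwise the first equation is (\ref{loewe}), whose left side falls from $\infty$ to $0$ with negative derivative as $S$ increases. There is thus exactly one root $S\ge0$. The implicit function theorem, applied to (\ref{example}), shows that it is smooth, also at the origin, with positive derivatives in $S_A$ and $S_B$. Both Jacobians are triangular with positive diagonal, which gives (H1), and (H2) is immediate. Each $L_i$ maps the quadrant diffeomorphically onto itself, and the level sets are convex in the coordinates $L_i(a),L_j(b)$. This gives (H3).

Hence (\ref{example}) obeys the zeroth law, has $S=S_A$ whenever $S_B=0$, and reduces to (\ref{tsallis}) for like bodies. The temperature is $d(w_iE)/d\ell_i$, taken along the equation of state. By ii), no other rule for the mixed entropy is possible under our hypotheses.

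For $\omega_i\ne\omega_j$ this law is not of the form (\ref{bv}), even if the $\Phi$'s are vector functions of $(S,E)$ with invertible Jacobians. If it were, $\det P_{ij}$ would be a function of $a$ times a function of $b$. By (\ref{P}) and (H2), the function $g=\ln(w_j/w_i)$ would then satisfy $g(S)=g(S_A)+g(S_B)$. Twice any value of $g$ would again be a value of $g$. But $g$ is bounded, since it tends to $\ln(\omega_i/\omega_j)$ at infinity. So it would vanish identically, contradicting that limit.

We turn to deviations from the zeroth law. Without assuming (\ref{zeroth}), write
\begin{equation}
A_j(b)P_{ij}(a,b)A_i(a)^{-1}=\lambda_{ij}I+N_{ij},\qquad \operatorname{tr}N_{ij}=0. \label{defect}
\end{equation}
This matrix has a direct meaning. Let two bodies be in mutual equilibrium, and measure each with a test body of species $o$ at the state $0$. The matrix carries the first reading into the second, and $N_{ij}$ is the part which makes them differ. The zeroth law holds exactly when all $N_{ij}$ vanish.

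Let $M_\delta=\{a\in M:|a|\le\delta\}$. Let $\varepsilon$ be the supremum of the $C^4$ norms of the $N_{ij}$ on $M_1\times M_1$, that is, of their size and that of their first four derivatives. We keep (H1) and (H2) and add a quantitative hypothesis with a constant $\Gamma\ge1$.
\begin{itemize}
\item[(H4)] On $M_1\times M_1$, the derivatives of $F_{ij}$ up to order six and the inverses of both Jacobians are bounded by $\Gamma$. Each pair $a,b\in M_{1/\Gamma}$ is joined to $(z,0)$ and to $(0,z)$ by exchange paths of length at most $\Gamma(|a|+|b|)$.
\end{itemize}
In the following estimates all constants depend only on $r$ and $\Gamma$. In particular $\varepsilon\le C$. We work on a set $M_{\delta_1}\times M_{\delta_1}$ small enough that $\frac12\le\lambda_{ij}\le2$, and write $O_k$ for a term whose $C^k$ norm there is at most $C\varepsilon$.

Equation (\ref{pfaff}) is replaced by $\alpha'=-\lambda\alpha-N\alpha$. A derivative along the level sets is a derivative in a direction $(v,-P_{ij}v)$, and $P_{ij}$ is bounded in $C^5$. Each differentiation therefore lowers the index of an error term by one. The three differentiations leading to (\ref{first}) and (\ref{second}) give
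\begin{align*}
T+\lambda T'&=O_3, & d\ln\lambda+\rho-\rho'&=O_3\ \hbox{ on level sets},\\
K-\lambda^2K'&=O_2, & J+\lambda^3J'&=O_1.
\end{align*}
At $j=i$, $b=a$ we obtain $T=O_3$ and $J=O_1$. Identity (\ref{square}) then gives $|K|^2\le C\varepsilon$.

For $r\ge3$ there is a better estimate. Denote the last term of the decomposition (\ref{decomp}) by $\tau^l$. Applying $d$ to that decomposition gives
\[
d\rho\wedge\alpha^l=\rho\wedge\tau^l-d\tau^l=O(\varepsilon).
\]
Choosing $l$ different from $m$ and $n$, we read off $K_{mn}=O(\varepsilon)$. In all cases, then, $T$ and $d\rho$ are $O(\eta)$, where
\begin{equation}
\eta=\sqrt\varepsilon\quad(r=2),\qquad \eta=\varepsilon\quad(r\ge3). \label{eta}
\end{equation}

For any one-form $\sigma$, the homotopy formula shows that $h(a)=\int_0^1\sigma(ta)\cdot a\,dt$ satisfies $|dh-\sigma|\le C\sup|d\sigma|$. Apply this first to $\rho_i$, calling the result $\ln u_i$. Then $d(\alpha_i/u_i)=O(\eta)$. A second application gives maps $\tilde L_i$ with $d\tilde L_i=\alpha_i/u_i+O(\eta)$, $\tilde L_i(0)=0$ and $D\tilde L_i(0)=I$. All these functions are bounded in $C^2$. With $\Lambda$ defined by (\ref{Lambda}), both equations (\ref{const}) hold for $\tilde L_i,\tilde L_j$ up to $O(\eta)$.

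If $\delta$ is small and $a,b,z\in M_\delta$, the paths in (H4) stay in the working region. Integration from $(a,b)$ to $(z,0)$, and from $(z,0)$ to $(0,z)$, gives
\begin{align}
\Lambda_{ij}(z)\tilde L_i(a)+\tilde L_j(b)&=\Lambda_{ij}(z)\tilde L_i(z)+O\big(\eta(|a|+|b|)\big), \label{ap1}\\
\Lambda_{ij}(z)\tilde L_i(z)&=\tilde L_j(z)+O(\eta|z|). \label{ap2}
\end{align}
Put $L=\tilde L_o$ and $w_j=\Lambda_{oj}$. Equation (\ref{ap2}) with $i=o$ yields $\tilde L_j(z)=w_j(z)L(z)+O(\eta|z|)$. For small $\delta$ we have $|L(z)|\ge|z|/2$, so the same equation for general $i$ yields $\Lambda_{ij}=w_j/w_i+O(\eta)$. Substituting both estimates in (\ref{ap1}), and using $|z|\le C(|a|+|b|)$, we obtain the bound below.

\medskip
\noindent{\bf Result 2.} {\it Assume (H1), (H2) and (H4). There are $\delta,C>0$, depending only on $r$ and $\Gamma$, and functions $L,w_i$ on $M_\delta$, normalised as in Result 1 and with $L$ and $\ln w_i$ bounded by $C$ in $C^2$, such that
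\begin{equation}
\left|L(z)-\frac{w_i(a)}{w_i(z)}L(a)-\frac{w_j(b)}{w_j(z)}L(b)\right|\le C\eta\,(|a|+|b|) \label{stable}
\end{equation}
whenever $a$, $b$ and $z=F_{ij}(a,b)$ lie in $M_\delta$. The exponents of $\varepsilon$ in (\ref{eta}) cannot be increased, even for one species with a symmetric law.}
\medskip

To prove the last assertion, let $M=\mathbb R^r$ and $[a,b]=S_AE_B-E_AS_B$. Consider the symmetric law
\begin{equation}
F(a,b)=a+b+\kappa\,\chi(a)\chi(b)\,[a,b]\,(a-b), \label{cubic}
\end{equation}
where $\chi$ is smooth, has compact support and equals $1$ on $M_1$. For small $\kappa>0$, each level set is the graph of a smooth map $a\mapsto b$ on $\mathbb R^r$ with Lipschitz constant at most $2$. Lifting straight segments to this graph shows that (H1)--(H4) hold with $\Gamma$ independent of $\kappa$. On $M_1\times M_1$,
\[
P(a,b)v=v+\kappa\big([v,a+b](a-b)+2[a,b]v\big)+O(\kappa^2).
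\]
The matrix (\ref{defect}) therefore sends $v$ to
\[
v+\kappa\big([v,b]a+[a,v]b+2[a,b]v\big)+O(\kappa^2),
\]
with the remainder estimated in $C^4$. So $\varepsilon=O(\kappa)$ for every $r$. For $r=2$, Cramer's rule gives $[v,b]a+[a,v]b=[a,b]v$. The first order term is then a multiple of $I$, and $\varepsilon=O(\kappa^2)$. In both cases $\eta=O(\kappa)$.

On the other hand, for fixed small $a,c$ with $[a,c]\ne0$,
\begin{equation}
F(F(a,a),c)-F(a,F(a,c))=3\kappa\,[a,c]\,a+O(\kappa^2). \label{assoc}
\end{equation}
Suppose that the left side of (\ref{stable}) is at most $e$ throughout its domain. Then $wL$ is additive up to $O(e)$, so its values at the two points on the left of (\ref{assoc}) differ by $O(e)$. The normalisation and the $C^2$ bounds make $wL$ bi-Lipschitz on a fixed ball. Hence $\kappa\le Ce$. This rules out any higher power of $\varepsilon$ as $\kappa\to0$.

The derivatives in the definition of $\varepsilon$ matter little for very smooth laws. Let $\varepsilon_0=\sup|N_{ij}|$, and suppose the $F_{ij}$ are bounded in $C^{m+1}$ with $m\ge5$. The standard interpolation inequality gives $\varepsilon\le C'\varepsilon_0^{1-4/m}$, where $C'$ also depends on $m$, on $M$ and on this bound. The mismatch of the readings alone thus controls (\ref{stable}), with exponents approaching $1/2$ and $1$ as $m$ grows.

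Finally, let us give up the neutral state and all information about contact between like bodies. Consider a single law $F$ satisfying (H1), with $a$ and $b$ in open balls about $a_0$ and $b_0$. We ask only that the equilibrium condition (\ref{equil}) be {\it separable}, that is, equivalent to $\theta(a,H_A)=\theta'(b,H_B)$ for some functions $\theta,\theta'$. No regularity of these functions is required.

Passing from $a$ to $b_0$, then to $a_0$ and then to $b$ through equilibria preserves the common value of $\theta$ and $\theta'$. Therefore $P(a,b)$ is a scalar multiple of $P(a_0,b)P(a_0,b_0)^{-1}P(a,b_0)$. It follows that the coframes
\[
\alpha=P(a,b_0)\,da,\qquad \alpha'=P(a_0,b_0)P(a_0,b)^{-1}db
\]
satisfy (\ref{pfaff}), with $\lambda(a_0,b_0)=1$ and hence $\lambda>0$. Equations (\ref{first}) and (\ref{second}) hold as before. They show that $T$ and $T'$ either both vanish identically or both vanish nowhere, and likewise for $K$ and $K'$.

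If all four vanish, the derivation of (\ref{const}) applies. It gives coordinates $x(a)$ and $y(b)$, zero at $a_0$ and $b_0$, such that $W=1/\Lambda$ and $\zeta=x+Wy$ are locally functions of the totals. Since $\zeta=x$ at $b=b_0$, we may use $\zeta$ as a coordinate for the totals.

Otherwise $\lambda=v(a)/v'(b)$, where $v$ is $|T|$ or $|K|^{1/2}$ in the Euclidean norm. The coframes $v\alpha$ and $-v'\alpha'$ then agree on every level set. The coefficients of their exterior derivatives, each expressed in its own coframe, agree for all $(a,b)$ and so are constant. By Cartan's theorem, a coframe with constant coefficients is locally the left invariant Maurer--Cartan form of a Lie group with those structure constants \cite{Olver}. We may thus write $v\alpha=x^{-1}dx$ and $-v'\alpha'=h^{-1}dh$, with coordinates $x(a)$ and $h(b)$ in the same group. Put $y=h^{-1}$. Then $\zeta=xy$ is locally constant on level sets, and is again a coordinate for the totals.

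This second case cannot occur for $r=2$. There the trace condition in (\ref{decomp}) forces $T=0$, so $d(v\alpha)=\sigma\wedge v\alpha$ with $\sigma=\rho+d\ln v$. If the coefficients of $\sigma$ in the coframe $v\alpha$ are constant, then $d\rho=d\sigma=\sigma\wedge\sigma=0$, and $K$ vanishes as well.

\medskip
\noindent{\bf Result 3.} {\it A law satisfying (H1) has a locally separable equilibrium condition if and only if, in suitable local coordinates $x$, $y$ and $\zeta$ for the two bodies and the totals, it is either
\begin{equation}
\zeta=x+W(\zeta)\,y \label{W}
\end{equation}
with a smooth positive function $W$, or the multiplication $\zeta=xy$ of an $r$-dimensional Lie group. With one constrained quantity, the form (\ref{W}) can always be reached.}
\medskip

For the converse, the equilibrium condition is $H_A=H_B$ in the coordinates of (\ref{W}), and $x^{-1}H_A=H_By^{-1}$ for a group. The group case is needed when $r\ge3$. For example, let all constrained quantities be additive, call two of them $E$ and $V$, and take the Heisenberg group law $S=S_A+S_B+E_AV_B$. With $b_0=0$ the first component of $\alpha$ is $dS-E\,dV$, so $T\ne0$. For (\ref{W}), in any coordinates, $\alpha$ is a scalar function times a constant matrix times $dx$, so $T=0$.

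To summarise, we have solved the zeroth law condition without assuming that entropy and the constrained quantities compose separately. With a neutral state the general solution is (\ref{main}). It makes like bodies additive in suitable variables and determines the law for unlike bodies, which need not be additive in any variables. In particular, Tsallis systems with different indices can share a temperature while keeping $f(S,0)=S$, provided their energy rule involves the entropies. For systems in which the zeroth law is only approximate, as may be expected at finite size, Result 2 gives the optimal order of the permitted departure near the neutral state. That departure can be much larger than the observed violation when energy is the only quantity exchanged. The analysis is macroscopic and uses the first order condition for equilibrium. We have not examined the stability of these equilibria, or which microscopic models realise (\ref{example}).

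\end{document}
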